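\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\X}{\mathcal X}

\title{Inference after Optimal Pair Matching\\ with Several Continuous Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies treatment effect estimation after optimal pair matching. Each of $n_1$ treated units receives its own control from a pool of $n_0$, and the pairs minimize the total squared Euclidean or Mahalanobis distance in $d$ continuous covariates. Existing distribution theory for matching on covariates without replacement requires the pool to grow faster than $n_1^d$, which excludes ordinary random sampling. Assuming that controls outnumber treated units by a fixed factor throughout the covariate space, we show that the matching bias is $O_P(n_0^{-2/d}+n_0^{-1/d}n_1^{-1/4})$. The mean paired difference is therefore asymptotically normal, and the paired $t$ interval and sign-change test are asymptotically exact, whenever the pool grows faster than $n_1^{d/4}$. This condition cannot be weakened. In a random sample with propensity score bounded below one half, conventional paired inference is valid for up to three covariates. With four, the estimator is root-$n$ consistent but may be asymptotically biased. With five or more, coverage may tend to zero.
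\end{abstract}

\section{Introduction}

A standard design for observational studies pairs every treated unit with a distinct, similar control and then analyzes the pairs as if they came from an experiment \citep{rubin1973,stuart2010}. Following \citet{rosenbaum1989}, the pairs are often chosen by solving an assignment problem, a method known as optimal pair matching. We ask whether the usual paired analysis is correct in large samples. To our knowledge, this question has been open when there are several continuous covariates and the two groups are of comparable size.

An example shows the difficulty. Suppose one quarter of $n$ patients receive a drug, and each is matched to an untreated patient on age, weight and blood pressure. Matched patients differ by about $n^{-1/3}$, while the standard error is about $n^{-1/2}$. The paired analysis can thus be valid only if the discrepancies cancel almost completely. When controls can be reused, such cancellation can be studied one treated patient at a time. When they cannot, a patient may lose her nearest control to a second patient, who was displaced by a third, and so on. These chains might carry a systematic drift across the sample.

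We show that, when controls are locally in surplus, any such drift is of second order. Write $h=n_0^{-1/d}$ for the typical distance between neighboring controls. Bounding each pair separately gives a bias of order $h$. Our main result replaces this by $h^2+hn_1^{-1/4}$. Both terms are negligible relative to the standard error exactly when
\begin{equation}\label{eq:rate}
n_1^d/n_0^4\to0~.
\end{equation}
Under \eqref{eq:rate} we obtain a central limit theorem and justify the usual paired interval and test. The condition holds automatically for $d\le3$. For each $d\ge4$ we give a smooth model, with a linear regression function, in which it is necessary.

The proof does not trace the chains. To first order, the bias is the derivative of the \emph{optimal cost} when the treated covariates are moved along the gradient of the regression function. A small move barely changes the population from which the treated units are drawn, so it barely changes the expected cost. Because the cost is concentrated and semiconcave in the size of the move, its derivative must be small too. The main technical input is that adding one treated unit anywhere raises the optimal cost by only $O_P(h^2)$. We prove this by a contraction argument for the dual prices of the controls.

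The closest earlier result is that of \citet{ai2012}. They give a martingale representation for matching without replacement and show that the bias is negligible when $n_0$ grows like $n_1^r$ with $r>d$. \citet{as2022} develop regression inference after matching, assuming that the matching discrepancies are negligible. On the negative side, \citet{savje2022} shows that matching without replacement is generally inconsistent when the propensity score exceeds one half on a set of positive probability. \citet{gr2023} show that the bias left by inexact matching can invalidate the paired randomization test. Our results locate the boundary between these positive and negative findings.

Much more is known about matching \emph{with} replacement; see \citet{ai2006} and \citet{ldh2023}. In particular, an expected bias of order $h^2$ was derived by \citet{ai2006} when the treated support lies in the interior of the control support, and by \citet{vty2025} under weaker geometric conditions. Those calculations use the explicit law of the nearest neighbors, which has no counterpart here.

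Several of our tools are classical. Prices for the assignment problem go back to \citet{ss1971} and underlie the auction algorithm of \citet{bertsekas1988}. Passing from concentration of a convex function to control of its derivative is a familiar device in statistical mechanics \citep{griffiths1964}. The cost of matching two random point sets is studied by \citet{bb2013}, among many others. For stable rather than optimal allocations, \citet{hhp2009} obtain exponential tail bounds when supply and demand are unequal.

Section \ref{sec:setup} sets out the model. Section \ref{sec:main} states the bias bound, its consequences for inference, and the matching lower bound. All proofs are in the Appendix.

\section{Setup and Notation}\label{sec:setup}

\subsection{Sampling Framework}

We observe an i.i.d.\ sample $(X_i,Y_i)$, $1\le i\le n_1$, of treated units and an independent i.i.d.\ sample $(X'_j,Y'_j)$, $1\le j\le n_0$, of controls. Covariates lie in $\mathbb R^d$ and outcomes are real. The two populations are fixed, while the sample sizes may grow at different rates. A single random sample is covered by conditioning on the treatment indicators (Corollary \ref{cor:iid}). Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|_2$ is the $L^2$ norm of a random variable, and $h:=n_0^{-1/d}$.

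\begin{assumption}\label{ass:X}
The covariates $X_i$ and $X'_j$ have densities $f_1$ and $f_0$ such that:
\begin{enumerate}[(a)]
\item both vanish outside a compact convex set $\X$ with nonempty interior;
\item on $\X$, $f_1$ is Lipschitz and $f_0$ is bounded above and away from zero;
\item for a fixed $\theta<1$, $n_1f_1(x)\le\theta n_0f_0(x)$ for all $x\in\X$.
\end{enumerate}
\end{assumption}

Part (c) says that controls are in surplus everywhere, although the surplus may be small. It implies $n_1<n_0$. The treated density need not vanish at the boundary of $\X$.

\subsection{Parameter of Interest and Estimator}

Let $\mu_0(x):=E[Y'_j|X'_j=x]$ and $\sigma_0^2(x):=\var[Y'_j|X'_j=x]$. The parameter of interest is
\[
\tau:=E[Y_i-\mu_0(X_i)]~,
\]
which is the average effect of treatment on the treated under unconfoundedness. Define also
\[
V:=\var[Y_i-\mu_0(X_i)]+E[\sigma_0^2(X_i)]~.
\]
For a differentiable function $\mu$ on $\X$, let $\|\mu\|_*$ be the larger of $\sup_\X|\nabla\mu|$ and the Lipschitz constant of $\nabla\mu$.

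\begin{assumption}\label{ass:Y}
(a) $\|\mu_0\|_*<\infty$ and $\sigma_0^2$ is continuous on $\X$. (b) $E[Y_i^4]<\infty$ and $E[(Y'_j)^4|X'_j=x]$ is bounded in $x$. (c) $V>0$.
\end{assumption}

A \emph{matching} is an injection $m:\{1,\dots,n_1\}\to\{1,\dots,n_0\}$. Its cost and the optimal cost are
\[
L(m):=\sum_{i\le n_1}|X_i-X'_{m(i)}|^2~,\qquad L_0:=\min_mL(m)~.
\]
Let $\mathcal M(\delta):=\{m:L(m)\le(1+\delta)L_0\}$. We allow the matching used in the analysis to be slightly suboptimal.

\begin{assumption}\label{ass:m}
The matching $\hat m$ is a function of the covariates, and $\hat m\in\mathcal M(\hat\delta)$ for some $\hat\delta=O_P(n_1^{-1/2})$.
\end{assumption}

\begin{remark}\label{rem:mahalanobis}
Assumption \ref{ass:m} covers the Mahalanobis distance $(x-x')^\top\hat A(x-x')$ \citep[see][Chapter 8]{rosenbaum2010}, where $\hat A$ is computed from the covariates and $\hat A=A+O_P(n_1^{-1/2})$ for a positive definite $A$. The substitution $x\mapsto A^{1/2}x$ preserves Assumptions \ref{ass:X}--\ref{ass:Y} and reduces to $A=I$. The estimated and true costs then agree up to a factor $1+O_P(n_1^{-1/2})$, simultaneously for all matchings.
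\end{remark}

With $D_i:=Y_i-Y'_{\hat m(i)}$, the estimator and its usual variance estimator are
\[
\hat\tau:=\frac1{n_1}\sum_{i\le n_1}D_i~,\qquad \hat V:=\frac1{n_1}\sum_{i\le n_1}(D_i-\hat\tau)^2~.
\]
The bias caused by inexact matches is $B(\hat m,\mu_0)$, where
\[
B(m,\mu):=\frac1{n_1}\sum_{i\le n_1}\big(\mu(X_i)-\mu(X'_{m(i)})\big)~.
\]

\section{Main Results}\label{sec:main}

\subsection{The Bias of Optimal Pair Matching}

Our first theorem holds at every sample size and is uniform over nearly optimal matchings.

\begin{theorem}\label{thm:bias}
Under Assumption \ref{ass:X}, there is a constant $C$, depending only on $(\X,f_0,f_1,\theta)$, such that for all $\delta\in[0,1]$ and all $\mu$ with $\|\mu\|_*<\infty$,
\[
\Big\|\max_{m\in\mathcal M(\delta)}|B(m,\mu)|\Big\|_2\le C\|\mu\|_*\Big(h^2+h\big(\delta+n_1^{-1/2}\big)^{1/2}\Big)~.
\]
\end{theorem}

Taking $\mu$ to be a coordinate function gives a statement about covariate balance. After optimal matching, the difference in covariate means is $O_P(h^2+hn_1^{-1/4})$, even though a typical pair differs by order $h$.

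\begin{remark}
The bound is proportional to $\|\mu\|_*$, so it also applies after regression adjustment. If $\hat\mu$ is estimated from an independent sample, then $\hat\tau-B(\hat m,\hat\mu)$ has matching bias $B(\hat m,\mu_0-\hat\mu)$. Under Assumption \ref{ass:m}, this is $O_P(\|\hat\mu-\mu_0\|_*(h^2+hn_1^{-1/4}))$.
\end{remark}

\subsection{Inference}

Fix $\alpha\in(0,1)$, let $z_\alpha$ be the $1-\alpha/2$ standard normal quantile, and set
\[
\mathrm{CI}:=\Big[\hat\tau-z_\alpha(\hat V/n_1)^{1/2},\ \hat\tau+z_\alpha(\hat V/n_1)^{1/2}\Big]~.
\]
The \emph{sign-change test} of $\tau=\tau_0$ rejects when $|\sum_i(D_i-\tau_0)|$ exceeds the $1-\alpha$ quantile of $|\sum_is_i(D_i-\tau_0)|$ over uniformly random signs $s_i$.

\begin{theorem}\label{thm:clt}
Suppose Assumptions \ref{ass:X}--\ref{ass:m} hold and $n_1\to\infty$.
\begin{enumerate}[(a)]
\item $\hat\tau-\tau=O_P(n_1^{-1/2}+n_0^{-2/d})$ and $\hat V\stackrel p\to V$.
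\item If $n_1^d/n_0^4\to0$, then
\[
\sqrt{n_1}(\hat\tau-\tau)\stackrel d\to N(0,V)~.
\]
Moreover, $P\{\tau\in\mathrm{CI}\}\to1-\alpha$, and the null rejection probability of the sign-change test tends to $\alpha$.
\end{enumerate}
\end{theorem}

The sign-change test is thus valid for the hypothesis about the average effect, and not only for a sharp null. We next specialize to the sampling scheme most common in practice.

\begin{corollary}\label{cor:iid}
Suppose the data are $n$ i.i.d.\ draws of covariates, a binary treatment and an outcome, with treatment probability $\pi>0$. Suppose the covariate density is supported on a compact convex set, on which it is Lipschitz and bounded away from zero. Suppose the propensity score $e$ is Lipschitz with $\sup_xe(x)<1/2$, and that Assumption \ref{ass:Y} holds. Let $\hat m$ be optimal for the squared Euclidean distance, or for the Mahalanobis distance based on the sample covariance matrix. Then $\hat\tau-\tau=O_P(n^{-\min\{1/2,\,2/d\}})$. If $d\le3$, all conclusions of Theorem \ref{thm:clt}(b) hold.
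\end{corollary}

\subsection{Sharpness of the Conditions}

The next theorem shows that neither the rate $n_0^{-2/d}$ nor condition \eqref{eq:rate} can be improved.

\begin{theorem}\label{thm:sharp}
Let $d\ge4$ and let $\hat m$ minimize $L$. There are populations satisfying Assumption \ref{ass:Y}, with $\mu_0$ linear, and a constant $\rho>0$ with the following properties. Whenever $n_1\to\infty$ and $n_1/n_0\le\rho$, Assumption \ref{ass:X} holds and:
\begin{enumerate}[(a)]
\item $\liminf n_0^{2/d}E[\hat\tau-\tau]>0$;
\item if $n_1^d/n_0^4$ has a finite positive limit, then $\sqrt{n_1}(\hat\tau-\tau)$ does not converge to a centered normal law;
\item if $n_1^d/n_0^4\to\infty$, then $P\{\tau\in\mathrm{CI}\}\to0$.
\end{enumerate}
\end{theorem}

When $n_1/n_0$ has a positive limit, case (b) is $d=4$ and case (c) is $d\ge5$.

\begin{remark}
The inequality in Assumption \ref{ass:X}(c) cannot be reversed on any set of positive measure, for the reason identified by \citet{savje2022}. Suppose $n_1/n_0\to\lambda>0$ and $\lambda f_1>f_0$ on such a set. Choose a smooth $\mu_0\ge0$ with $\int\mu_0(f_1-f_0/\lambda)>0$. Every matching satisfies
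\[
n_1B(m,\mu_0)\ge\sum_{i\le n_1}\mu_0(X_i)-\sum_{j\le n_0}\mu_0(X'_j)~,
\]
so the bias stays bounded away from zero.
\end{remark}

\begin{remark}
Two cases are not covered. One is the boundary case $\theta=1$. The other is matching that minimizes the sum of unsquared distances. The proof of Theorem \ref{thm:bias} uses the square in an essential way, to identify the bias with a derivative of the cost.
\end{remark}

\appendix
\section{Appendix}

Constants $c,C>0$ may change from line to line. They depend only on $(\X,f_0,f_1,\theta)$ unless stated otherwise.

For points $z=(z_i)_{i\in I}$ and a set $J$ of controls with $|I|\le|J|$, let $L^*(z;J)$ be the least total squared distance at which the $z_i$ can be matched to distinct controls in $J$. If $|I|<|J|$, the \emph{insertion cost} of a point $w$ is
\[
\Delta(w\,|\,z;J):=L^*((z,w);J)-L^*(z;J)~.
\]
We omit $J$ when it contains all controls. Deleting or adding a single pair gives two facts.
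\begin{itemize}
\item[(F1)] If $w$ is paired with $j$ in an optimal matching of $(z,w)$, then $\Delta(w\,|\,z;J)\ge|w-X'_j|^2$.
\item[(F2)] If $j\in J$ is unused by an optimal matching of $z$, then $\Delta(w\,|\,z;J)\le|w-X'_j|^2$.
\end{itemize}

\subsection{Auxiliary Results}

\begin{lemma}\label{lem:insert}
Suppose Assumption \ref{ass:X} holds. For $k\le n_1$ and $x\in\X$ there is a random variable $R_k(x)\in[h,1]$, a measurable function of $x$, $(X_i)_{i\ne k}$ and $(X'_j)_{j\le n_0}$, with the following properties.
\begin{enumerate}[(a)]
\item $P\{R_k(x)>t\}\le C\exp(-c(t/h)^d)$ for all $t>0$.
\item Let $I\subseteq\{1,\dots,n_1\}\setminus\{k\}$, and let $J$ omit at most one control. For all points with $|z_i-X_i|\le h$, $i\in I$, and $|w-x|\le h$,
\[
\Delta(w\,|\,z;J)\le CR_k(x)^2~.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a partition that coarsens slowly away from $x$.}
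The convex body $\X$ is the image of $[0,1]^d$ under a bi-Lipschitz map. Call the image $Q$ of a dyadic cube of side $s$ a \emph{cell} of side $s(Q)=s$. Boundaries are assigned so that the cells of each side form nested partitions. A cell of side $s$ has diameter at most $\kappa s$, for a constant $\kappa$, and volume between $cs^d$ and $Cs^d$.

Fix a dyadic number $r\in[h,1]$. Starting from $\X$, split a cell into its children whenever
\[
s(Q)>r\quad\text{and}\quad\dist(x,Q)\le s(Q)^4/r^3~.
\]
Let $\mathcal P$ be the resulting partition. The cell $Q_0\in\mathcal P$ containing $x$ has side $r$, and
\begin{equation}\label{eq:side}
r\le s(Q)\le r\big(1+|y-x|/r\big)^{1/4}\qquad\text{for all }y\in Q\in\mathcal P~.
\end{equation}
A member of $\mathcal P$ of side $2^\ell r<1$ has a parent that was split, so it lies within distance $C2^{4\ell}r$ of $x$. Comparing volumes, $\mathcal P$ has at most $C2^{3\ell d}$ members of side $2^\ell r$.

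Let $T(Q)$ count the points $X_i$, $i\ne k$, in $Q$, and let $K(Q)$ count the controls in $Q$. Put $M(Q):=E[K(Q)]$ and $\theta_1:=(1+\theta)/2$. Call $r$ \emph{good} if, for every $Q\in\mathcal P$,
\begin{equation}\label{eq:good}
T(Q)+1\le\theta_1(K(Q)-1)~,\qquad K(Q)-1\ge M(Q)/2~,\qquad K(Q)\le2M(Q)~.
\end{equation}
Assumption \ref{ass:X} gives $E[T(Q)]\le\theta M(Q)$ and $M(Q)\ge c(s(Q)/h)^d$. By Chernoff's bound, \eqref{eq:good} fails for a given $Q$ with probability at most $Ce^{-cM(Q)}$. Since $r\ge h$,
\[
P\{r\text{ is not good}\}\le\sum_{\ell\ge0}C2^{3\ell d}e^{-c2^{\ell d}(r/h)^d}\le Ce^{-c(r/h)^d}~.
\]
Let $R_k(x)$ be the smallest good $r$, and set $R_k(x)=1$ if there is none. This proves (a). If no $r$ is good, (b) follows from (F2) and the boundedness of $\X$. It remains to show that $\Delta(w\,|\,z;J)\le Cr^2$ whenever $r$ is good.

\emph{Step 2: prices.}
Put $z_0:=w$, $x_0:=x$, $x_i:=X_i$ for $i\in I$, and $I_0:=I\cup\{0\}$. Let $m$ be an optimal matching of $(z_i)_{i\in I_0}$ into $J$. By linear programming duality for the assignment problem, there are prices $p_j\ge0$, $j\in J$, that vanish on unused controls and satisfy
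\begin{equation}\label{eq:dual}
|z_i-X'_{m(i)}|^2+p_{m(i)}=\phi_i:=\min_{j\in J}\big(|z_i-X'_j|^2+p_j\big)~,\qquad i\in I_0~.
\end{equation}
The cost of $m$ equals $\sum_{i\in I_0}\phi_i-\sum_jp_j$. Every matching of $(z_i)_{i\in I}$ costs at least $\sum_{i\in I}\phi_i-\sum_jp_j$. Hence
\begin{equation}\label{eq:phi0}
\Delta(w\,|\,z;J)\le\phi_0~.
\end{equation}
For a large constant $H\ge1$, to be chosen below, define
\[
\omega_j:=r\big(Hr+|X'_j-x|\big)~,\qquad u_j:=\min\{1,p_j/\omega_j\}~.
\]

\emph{Step 3: a one-step inequality.}
For $i\in I_0$, let $Q_i\in\mathcal P$ be the cell containing $x_i$, and put
\[
t_i:=|x_i-x|/r~,\qquad \ell_i:=(\kappa+1)r(1+t_i)^{1/4}\ge r~.
\]
We claim that, if $H$ is large enough, every $j\in J$ with $X'_j\in Q_i$ satisfies
\begin{equation}\label{eq:step}
u_{m(i)}\le(1+1/H)u_j+b_i~,\qquad b_i:=4(\kappa+1)^2(H+t_i)^{-1/2}~.
\end{equation}
This is clear if $u_j=1$, so assume $p_j=u_j\omega_j$. Put $a:=|z_i-X'_{m(i)}|$. By \eqref{eq:side} and $h\le r$, we have $|z_i-X'_j|\le\ell_i$, and so $\omega_j\le\omega_{m(i)}+r(a+\ell_i)$. Now \eqref{eq:dual} gives
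\begin{align*}
p_{m(i)}&\le u_j\omega_{m(i)}+u_jra+u_jr\ell_i+\ell_i^2-a^2\\
&\le(1+1/H)u_j\omega_{m(i)}+2\ell_i^2-a^2/2~.
\end{align*}
The second line uses $u_jra\le u_jr^2/2+a^2/2$, $r^2\le\omega_{m(i)}/H$ and $r\le\ell_i$.

If $a\ge2\ell_i$, then \eqref{eq:step} follows at once. Otherwise $|X'_{m(i)}-x_i|\le3\ell_i$. For $H$ large, depending only on $\kappa$, this implies
\[
\omega_{m(i)}\ge r^2(H+t_i)-3r\ell_i\ge r^2(H+t_i)/2~.
\]
Thus $2\ell_i^2/\omega_{m(i)}\le b_i$, which proves \eqref{eq:step}.

\emph{Step 4: contraction.}
For $i\in I_0$, let $(\pi_{ij})_{j\in J}$ be the uniform distribution on the controls of $J$ that lie in $Q_i$. Then $\sum_j\pi_{ij}=1$, and the first inequality in \eqref{eq:good} gives $\sum_i\pi_{ij}\le\theta_1$. Put $q:=2d+2$ and $U:=(\sum_{j\in J}u_j^q)^{1/q}$. Unused controls have price zero, so $U^q=\sum_{i,j}\pi_{ij}u_{m(i)}^q$. Applying Minkowski's inequality to \eqref{eq:step} with weights $\pi_{ij}$ yields
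\[
U\le(1+1/H)\theta_1^{1/q}U+\Big(\sum_{i\in I_0}b_i^q\Big)^{1/q}~.
\]
For $H$ large, $(1+1/H)\theta_1^{1/q}\le\theta_1^{1/(2q)}<1$. Therefore
\[
U^q\le C\sum_{i\in I_0}(H+t_i)^{-d-1}~,
\]
with $C$ independent of $H$.

By \eqref{eq:side}, the cells of $\mathcal P$ that meet the ball of radius $tr$ about $x$ lie within distance $Cr(1+t)$ of $x$. Together with \eqref{eq:good}, this gives $\#\{i\in I_0:t_i\le t\}\le Cn_0r^d(1+t)^d$. Hence
\[
U^q\le C\int_0^\infty(H+t)^{-d-2}\,n_0r^d(1+t)^d\,dt\le\frac{Cn_0r^d}{H}~.
\]
On the other hand, $Q_0$ contains at least $cn_0r^d$ controls of $J$, again by \eqref{eq:good}. Fix $H$ so large that $C/H<c$. Then some control $j\in J$ in $Q_0$ has $u_j<1$, that is, $p_j<\omega_j\le(H+\kappa)r^2$. Consequently
\[
\phi_0\le|w-X'_j|^2+p_j\le Cr^2~,
\]
and \eqref{eq:phi0} completes the proof.
\end{proof}

Write $R_k:=R_k(X_k)$. Since $R_k(\cdot)$ is independent of $X_k$, the bound in Lemma \ref{lem:insert}(a) holds for $R_k$ conditionally on $X_k$. In particular, $E[R_k^4]\le Ch^4$.

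\begin{lemma}\label{lem:cost}
Suppose Assumption \ref{ass:X} holds. Let $g:\mathbb R^d\to\mathbb R^d$ be $1$-Lipschitz with $|g|\le1$, and let $|\varepsilon|\le h/2$. Let $L_\varepsilon$ be the optimal cost after each $X_i$ is replaced by $X_i+\varepsilon g(X_i)$. Then
\[
\text{\rm(a) }\|L_\varepsilon\|_2\le Cn_1h^2~,\qquad
\text{\rm(b) }\var[L_\varepsilon]\le Cn_1h^4~,\qquad
\text{\rm(c) }|E[L_\varepsilon]-E[L_0]|\le C|\varepsilon|n_1h^2~.
\]
\end{lemma}

\begin{proof}
Put $\Phi(x):=x+\varepsilon g(x)$ and $z_i:=\Phi(X_i)$, and fix an optimal matching of $(z_i)$. By (F1) and Lemma \ref{lem:insert}(b), the pair containing $k$ costs at most $CR_k^2$. Summing over $k$ gives (a).

For (b) we use the Efron--Stein inequality \citep[Theorem 3.1]{blm2013}. It states that if $F$ is a square-integrable function of independent variables, and $F_\ell$ is any square-integrable function of all but the $\ell$th, then $\var[F]\le\sum_\ell E[(F-F_\ell)^2]$. We take $F_\ell$ to be the optimal cost with one unit deleted.

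Deleting treated unit $k$ lowers the cost by an insertion cost, which is at most $CR_k^2$. Deleting an unused control has no effect. Deleting the control $j$ paired with $k$ cannot lower the cost. Writing $J$ for the remaining controls and $z_{-k}=(z_i)_{i\ne k}$, the new cost is
\[
L^*(z_{-k};J)+\Delta(z_k\,|\,z_{-k};J)\le L_\varepsilon+CR_k^2~.
\]
Distinct used controls have distinct partners. Hence $\var[L_\varepsilon]\le C\sum_kE[R_k^4]\le Cn_1h^4$.

For (c), move the treated units one at a time. Let $\Delta_k(w)$ be the cost of inserting $w$ into the configuration consisting of $\Phi(X_i)$ for $i<k$ and $X_i$ for $i>k$. Put $\bar\Delta_k(w):=E[\Delta_k(w)]$. Since $\Delta_k(\cdot)$ is independent of $X_k$,
\begin{equation}\label{eq:hybrid}
E[L_\varepsilon]-E[L_0]=\sum_{k\le n_1}E\big[\bar\Delta_k(\Phi(X_k))-\bar\Delta_k(X_k)\big]~.
\end{equation}
By Lemma \ref{lem:insert}, $0\le\bar\Delta_k(w)\le Ch^2$ whenever $\dist(w,\X)\le h$. The map $\Phi$ is a bi-Lipschitz bijection of $\mathbb R^d$, and its Jacobian determinant satisfies $|\det\nabla\Phi-1|\le C|\varepsilon|$ almost everywhere. After a change of variables, the $k$th term in \eqref{eq:hybrid} equals
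\[
\int\bar\Delta_k(\Phi(x))\big\{f_1(x)-f_1(\Phi(x))\det\nabla\Phi(x)\big\}\,dx~.
\]
The expression in braces vanishes unless $\dist(\Phi(x),\X)\le|\varepsilon|$. It is $O(|\varepsilon|)$ when $\dist(x,\partial\X)>|\varepsilon|$, because $f_1$ is Lipschitz on $\X$. It is bounded on the remaining boundary layer, whose volume is $O(|\varepsilon|)$. So each term is at most $C|\varepsilon|h^2$ in absolute value.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:bias}]
By homogeneity we may assume $\|\mu\|_*\le1$. Let $g(x)$ be the value of $\nabla\mu$ at the point of $\X$ nearest to $x$. Then $g$ is $1$-Lipschitz and $|g|\le1$. Define
\[
S(m):=\sum_{i\le n_1}g(X_i)^\top\big(X_i-X'_{m(i)}\big)~.
\]
Since $\X$ is convex, Taylor's theorem gives, for $m\in\mathcal M(\delta)$,
\begin{equation}\label{eq:taylor}
|n_1B(m,\mu)-S(m)|\le L(m)/2\le L_0~.
\end{equation}
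The matching $m$ is still feasible after the treated units are moved. Expanding the squares gives
\begin{equation}\label{eq:semi}
L_\varepsilon\le L(m)+2\varepsilon S(m)+\varepsilon^2n_1~.
\end{equation}
Take $0<\varepsilon\le h/2$ and apply \eqref{eq:semi} at both $\varepsilon$ and $-\varepsilon$. For every $m\in\mathcal M(\delta)$,
\[
2\varepsilon|S(m)|\le\delta L_0+|L_\varepsilon-L_0|+|L_{-\varepsilon}-L_0|+\varepsilon^2n_1~.
\]
The right side does not involve $m$. By Lemma \ref{lem:cost},
\[
\|L_0\|_2\le Cn_1h^2~,\qquad \|L_{\pm\varepsilon}-L_0\|_2\le Cn_1^{1/2}h^2+C\varepsilon n_1h^2~.
\]
Combining these bounds with \eqref{eq:taylor}, we obtain
\[
\Big\|\max_{m\in\mathcal M(\delta)}|B(m,\mu)|\Big\|_2\le C\Big(\frac{(\delta+n_1^{-1/2})h^2}{\varepsilon}+h^2+\varepsilon\Big)~.
\]
The choice $\varepsilon=h(\delta+n_1^{-1/2})^{1/2}/3$ is admissible and proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
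Define
\[
\eta_i:=Y_i-\mu_0(X_i)-\tau~,\qquad \xi_j:=Y'_j-\mu_0(X'_j)~,\qquad \beta_i:=\mu_0(X_i)-\mu_0(X'_{\hat m(i)})~.
\]
Then $D_i-\tau=\eta_i-\xi_{\hat m(i)}+\beta_i$, and
\begin{equation}\label{eq:decomp}
\sqrt{n_1}(\hat\tau-\tau)=\frac1{\sqrt{n_1}}\sum_i\eta_i-\frac1{\sqrt{n_1}}\sum_i\xi_{\hat m(i)}+\sqrt{n_1}\,B(\hat m,\mu_0)~.
\end{equation}
By Lemma \ref{lem:cost}(a) and Assumption \ref{ass:m}, $L(\hat m)/n_1=O_P(h^2)=o_P(1)$. The functions $\mu_0$ and $\sigma_0^2$ are bounded and uniformly continuous on $\X$, so
\[
\frac1{n_1}\sum_i\beta_i^2\stackrel p\to0~,\qquad \frac1{n_1}\sum_i\sigma_0^2(X'_{\hat m(i)})\stackrel p\to E[\sigma_0^2(X_1)]~.
\]

Let $\mathcal F$ be generated by all covariates and the treated outcomes. Because $\hat m$ is injective and $\mathcal F$-measurable, the $\xi_{\hat m(i)}$ are independent given $\mathcal F$, with mean zero and bounded fourth moments. By Lyapunov's theorem, the conditional characteristic function of the second term in \eqref{eq:decomp} converges in probability to that of $N(0,E[\sigma_0^2(X_1)])$. The first term is $\mathcal F$-measurable and converges in distribution to $N(0,\var[\eta_1])$. The sum of the first two terms therefore converges in distribution to $N(0,V)$.

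Apply Theorem \ref{thm:bias} with $\delta=Mn_1^{-1/2}$, where $M$ is so large that $P\{\hat\delta>\delta\}$ is eventually as small as desired. This gives
\[
\sqrt{n_1}\,B(\hat m,\mu_0)=O_P\big((n_1h^4)^{1/2}+(n_1h^4)^{1/4}\big)~.
\]
Since $n_1h^4=(n_1^d/n_0^4)^{1/d}$, the rate in (a) and the limit law in (b) follow.

Conditional Chebyshev inequalities give
\[
\frac1{n_1}\sum_i\big(\xi_{\hat m(i)}^2-\sigma_0^2(X'_{\hat m(i)})\big)\stackrel p\to0~,\qquad
\frac1{n_1}\sum_i\eta_i\xi_{\hat m(i)}\stackrel p\to0~.
\]
Hence $n_1^{-1}\sum_i(D_i-\tau)^2\stackrel p\to V$. As $\hat\tau\stackrel p\to\tau$, we get $\hat V\stackrel p\to V$, and the coverage statement follows.

Finally, $n_1^{-1}\sum_i(D_i-\tau)^4=O_P(1)$. By Lyapunov's theorem, the law of $n_1^{-1/2}\sum_is_i(D_i-\tau)$ given the data converges weakly in probability to $N(0,V)$. Under the null, the critical value of the sign-change test divided by $\sqrt{n_1}$ thus converges in probability to $z_\alpha\sqrt V$. This proves the last claim.
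\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iid}]
Let $f$ be the covariate density. Given the treatment indicators, the two groups are independent samples with covariate densities $f_1=ef/\pi$ and $f_0=(1-e)f/(1-\pi)$. These satisfy Assumption \ref{ass:X}(a)--(b). Almost surely,
\[
\sup_x\frac{n_1f_1(x)}{n_0f_0(x)}\to\sup_x\frac{e(x)}{1-e(x)}<1~,
\]
so Assumption \ref{ass:X}(c) holds eventually, with a fixed $\theta<1$. For the Euclidean distance, apply Theorem \ref{thm:clt} conditionally and use dominated convergence.

For the Mahalanobis distance, change variables as in Remark \ref{rem:mahalanobis}, so that $\hat\delta=O_P(n^{-1/2})$. On the event $\{\hat\delta>Mn^{-1/2}\}$, replace $\hat m$ by an exact minimizer of $L$. The conditional argument applies to the modified matching. The probability of that event can be made arbitrarily small by taking $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
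Let $\X=[0,1]^d$, and write $x^{(1)}$ for the first coordinate of $x$. Let $f_0(x)=3/2-x^{(1)}$, and let $f_1$ be a smooth density supported in $[1/4,3/4]^d$. In both groups, let the outcome be the first covariate plus independent standard normal noise. Then $\mu_0(x)=x^{(1)}$, $\tau=0$ and $V=2$. If $n_1/n_0\le1/(4\sup f_1)$, Assumption \ref{ass:X} holds with $\theta=1/2$. The constants below are thus independent of $n_1/n_0$.

Use Lemma \ref{lem:cost} with $g$ equal to the first unit vector $e_1$ and $0<\varepsilon\le h/2$. Here $S(\hat m)=n_1B(\hat m,\mu_0)$ exactly, and \eqref{eq:hybrid} becomes
\begin{equation}\label{eq:hybrid2}
E[L_\varepsilon]-E[L_0]=\sum_{k\le n_1}\int\bar\Delta_k(w)\big\{f_1(w-\varepsilon e_1)-f_1(w)\big\}\,dw~.
\end{equation}
For large $n_0$, only $w\in[1/8,7/8]^d$ contribute.

We first approximate $\bar\Delta_k$. Let $N(w)$ be the distance from $w$ to the nearest control, and let $v_d$ be the volume of the unit ball. We have
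\[
P\{N(w)>t\}=\Big(1-\int_{|y-w|\le t}f_0(y)\,dy\Big)^{n_0}\le e^{-c(t/h)^d}~.
\]
Dominated convergence then gives, uniformly over $w\in[1/8,7/8]^d$,
\begin{equation}\label{eq:nn}
h^{-2}E[N(w)^2]\to\gamma f_0(w)^{-2/d}~,\qquad \gamma:=\Gamma(1+2/d)\,v_d^{-2/d}~.
\end{equation}

Fix an optimal matching of the configuration that defines $\Delta_k$. By (F1) and (F2), $\Delta_k(w)\ge N(w)^2$, with equality unless the control nearest to $w$ is used in this matching. Suppose that control is used by unit $i\ne k$. By (F1) and Lemma \ref{lem:insert}(b), the length of that pair is at most $CR_i$. Since $R_i\ge h$, it follows that $|X_i-w|\le CR_i+N(w)$. For each $i$, this event has probability at most
\[
P\{|X_i-w|\le2CR_i\}+P\{|X_i-w|\le2N(w)\}\le Ch^d~.
\]
Here we used the boundedness of $f_1$, the tail bound for $R_i$ given $X_i$, and the independence of $N(w)$ and $X_i$. So the nearest control is used with probability at most $Cn_1/n_0$. Lemma \ref{lem:insert} also gives $\|\Delta_k(w)\|_2\le Ch^2$. By the Cauchy--Schwarz inequality,
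\begin{equation}\label{eq:nnapprox}
0\le\bar\Delta_k(w)-E[N(w)^2]\le Ch^2(n_1/n_0)^{1/2}~.
\end{equation}

Next, $\int|f_1(w-\varepsilon e_1)-f_1(w)|\,dw\le C\varepsilon$, and
\[
\int f_0(w)^{-2/d}\big\{f_1(w-\varepsilon e_1)-f_1(w)\big\}\,dw=\varepsilon b+O(\varepsilon^2)~,
\qquad b:=\int f_1\,\partial_1\big(f_0^{-2/d}\big)>0~.
\]
Substitute \eqref{eq:nn} and \eqref{eq:nnapprox} into \eqref{eq:hybrid2}. If $\rho$ is small enough, $n_1/n_0\le\rho$ and $n_0$ is large, then
\[
E[L_\varepsilon]-E[L_0]\ge\tfrac12\gamma b\,\varepsilon n_1h^2\qquad\text{for all }0<\varepsilon\le h/2~.
\]
Since $L(\hat m)=L_0$, inequality \eqref{eq:semi} now gives
\begin{equation}\label{eq:lower}
B(\hat m,\mu_0)\ge\frac{\gamma b}{4}h^2-\frac\varepsilon2+\frac{(L_\varepsilon-L_0)-E[L_\varepsilon-L_0]}{2\varepsilon n_1}~.
\end{equation}

Take expectations in \eqref{eq:lower} and let $\varepsilon\downarrow0$. By \eqref{eq:decomp}, $E[\hat\tau-\tau]=E[B(\hat m,\mu_0)]\ge\gamma bh^2/4$. This proves (a).

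In case (b), $n_1h^4$ has a finite positive limit. By \eqref{eq:decomp} and Theorem \ref{thm:bias}, $\sqrt{n_1}(\hat\tau-\tau)$ is bounded in $L^2$ and hence uniformly integrable. By (a), its mean is eventually bounded away from zero. It therefore cannot converge to a centered normal law.

In case (c), take $\varepsilon=hn_1^{-1/4}/2$ in \eqref{eq:lower} and use Lemma \ref{lem:cost}(b). This gives
\[
\sqrt{n_1}\,B(\hat m,\mu_0)\ge\frac{\gamma b}4(n_1h^4)^{1/2}-O_P\big((n_1h^4)^{1/4}\big)\stackrel p\to\infty~.
\]
The other two terms in \eqref{eq:decomp} are $O_P(1)$, and $\hat V\stackrel p\to2$ by Theorem \ref{thm:clt}(a). Hence the coverage of $\mathrm{CI}$ tends to zero.
\end{proof}

\end{document}
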